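# Invariants of quantum affine $\mathfrak{sl}_2$ and socles of Schubert cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grigorev and Mukhin bounded the number of trivial submodules in a tensor product of two-dimensional $U_q\widehat{\mathfrak{sl}}_2$-modules by counting arc configurations. We determine this number exactly, as the socle dimension of the cohomology ring of an explicit union of Schubert varieties. We deduce several of their conjectures, compute the dimensions of all homomorphism spaces between words in two letters, and disprove their conjecture that limits of generic invariants span all invariants.

## 1. Introduction

Let $U=U_q\widehat{\mathfrak{sl}}_2$, with $q$ not a root of unity. Let $V(z)$ be the two-dimensional evaluation module, in the conventions of [GM]. A *word* $w=a_1\dots a_N$ of even integers also denotes the module $V(q^{a_1})\otimes\dots\otimes V(q^{a_N})$. Put
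$$H(w)=\operatorname{Hom}_U(\mathbb C,w),\qquad h(w)=\dim H(w).$$
Stroppel asked for the value of $h(w)$. These spaces contain all homomorphism spaces between words: $\operatorname{Hom}_U(u,v)\cong H(vu^*)$, where $u^*$ is $u$ reversed with $2$ added to each letter. Arbitrary complex letters reduce to even ones [GM, Prop. 3.8].

An *arc* is a pair of positions $p<p'$ with $a_{p'}=a_p+2$. The set $\operatorname{Conf}(w)$ of *arc configurations* consists of the partitions of all positions into arcs. Arcs $(p_1,p_1')$ and $(p_2,p_2')$ form a *reducible crossing* if $p_1<p_2<p_1'<p_2'$ and $a_{p_2}\in\{a_{p_1},a_{p_1'}\}$. Let $c(C)$ count the reducible crossings of $C$, and put $p_w(x)=\sum_C x^{c(C)}$.

### Previous results

Brito and Chari [BC] determined the homomorphisms between Weyl modules. In particular, $h(w)\le1$ if $w$ is weakly increasing. For general words, the best results I know are those of Grigorev and Mukhin [GM, Theorems 5.6, 5.20, 5.25]. They prove that $h(w)\ne0$ if and only if $\operatorname{Conf}(w)\neq\varnothing$, and that
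$$|\operatorname{IConf}(w)|\le h(w)\le|\operatorname{SConf}(w)|.\tag{1}$$
Here $\operatorname{IConf}(w)=\{C:c(C)=0\}$, and $\operatorname{SConf}(w)$ is a recursively defined set of "steady" configurations. Neither bound is sharp. They obtain exact values for special families and by computer, and conjecture that $\operatorname{Conf}(w)$ determines $h(w)$.

### New results

Suppose that $w$ has length $2n$ and $\operatorname{Conf}(w)\ne\varnothing$. Call a position a *row* if its letter is $0\bmod4$, and a *column* otherwise. Number the rows $1,\dots,n$ by decreasing letter, taking equal letters from left to right. Number the columns in the same way.

Every arc joins a row to a column, so $\operatorname{Conf}(w)$ becomes a set $I_w\subset S_n$ of bijections from rows to columns. We will see that it is a lower ideal in Bruhat order. Let $Y_w$ be the union of the Schubert varieties $X_\pi$, $\pi\in I_w$, in the flag variety of $\mathbb C^n$. Write $\ell(\pi)$ for the number of inversions, and $\pi^{ij}$ for $\pi$ with its entries in positions $i,j$ exchanged.

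**Theorem A.** *We have $H(w)\cong\operatorname{soc}H^*(Y_w,\mathbb C)$. Explicitly, $h(w)$ is the dimension of the space of functions $f:I_w\to\mathbb C$ satisfying*
$$\sum_{\substack{i\le s<j\\ \ell(\pi^{ij})=\ell(\pi)-1}}f(\pi^{ij})=0\qquad(\pi\in I_w,\ 1\le s<n).\tag{2}$$

This expresses $h(w)$ as the nullity of a $0$–$1$ matrix on arc configurations, independent of $q$. It does not single out a subset of configurations of size $h(w)$.

The lower bound in (1) counts the irreducible components of $Y_w$ (Lemma 1). For $w=0202462424$, the ideal $I_w$ is a copy of the Bruhat interval below $3412$. Its top element covers four elements but imposes only three equations on them. This explains the invariant that (1) misses in [GM, Example 5.8].

Let $\Gamma(w)$ be the graph on $\operatorname{Conf}(w)$ joining configurations that differ in exactly two arcs. The *conf-connected components* of $w$ are the subwords obtained by linking any two positions that form an arc in some configuration.

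**Theorem B.** *Assume $\operatorname{Conf}(w)\ne\varnothing$.*

1. *The number $h(w)$ depends only on the set of matchings $\operatorname{Conf}(w)$.*
2. *It is the product of the numbers $h(w^{(i)})$ over the conf-connected components $w^{(i)}$.*
3. *The following are equivalent: (i) $h(w)=1$; (ii) $\Gamma(w)$ is regular; (iii) $Y_w$ is a smooth Schubert variety; (iv) $p_w$ is a product of polynomials $1+x+\dots+x^m$.*

These are Conjectures 6.23, 11.3 and 11.11(2) of [GM]. Criteria (ii) and (iii) are additional.

Next let $u,v$ be words in the letters $0,2$, and put $w=vu^*$. Then $w$ is a word in $0,2,4$ in which every $0$ precedes every $4$. Assume that $w$ is nonempty and that exactly half its letters are $2$; without the latter condition $h(w)=0$.

Read $w$ as a closed path starting at height $0$, with a down step for each $2$ and an up step for each other letter. Let $-d$ be its minimal height, let $\kappa$ be the number of letters $4$, and put $k=\kappa-d$.

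A *valley* is a down step followed, cyclically, by an up step. Delete all valleys simultaneously, and repeat until nothing remains. Let $g_j$ be the number deleted in round $j$. Let $T$ be a vector space with a nilpotent operator $t$ such that $\dim t^{j-1}T/t^jT$ equals $g_j-1$, and equals $0$ after the last round. Let $D_r$ be the derivation of $\bigwedge T$ induced by $t^r$.

**Theorem C.** *With $\bigwedge^kT=0$ for $k<0$,*
$$\operatorname{Hom}_U(u,v)\cong\{\theta\in\textstyle\bigwedge^kT: D_r\theta=0\text{ for all }r\ge1\}.$$
*In particular, writing powers for repetition,*
$$\dim\operatorname{Hom}_U\big((0^r2^r)^a0^r,\ (0^r2^r)^b0^r\big)=\binom{a+b}{a}^{r}.\tag{3}$$

The cases $r=1$ and $(r,a,b)=(2,1,1)$ of (3) are in [GM]. For their opening example $220200242424$ we get $(g_1,g_2)=(5,1)$, $T=\mathbb C^4$, $t=0$ and $k=1$, so $h=4$.

Given $C\in\operatorname{Conf}(w)$, rescale the two evaluation parameters of each arc by a common generic factor. The invariants then form a line. Conjectures 6.3 and 6.6 of [GM] assert that limits of such lines span $H(w)$.

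**Theorem D.** *For $w=0^42^40^22^20^22^24^42^4$, these limits, taken over all $C$, do not span $H(w)$. Both conjectures are false.*

The method is to deform all evaluation parameters formally, as in [KKK], and to identify the resulting coinvariants with the canonical module of a subspace arrangement.

## 2. Arc configurations form a Bruhat ideal

**Lemma 1.** *Assume $\operatorname{Conf}(w)\ne\varnothing$.*

*(a) There are weakly increasing sequences $l_i,r_i$ such that row $i$ and column $j$ form an arc exactly when $l_i\le j\le r_i$.*

*(b) $I_w$ is a lower Bruhat ideal.*

*(c) $c(\pi)$ is the number of pairs $i<j$ with $\pi(i)<\pi(j)$ and $\pi^{ij}\in I_w$. Hence $\operatorname{IConf}(w)$ is the set of maximal elements of $I_w$.*

*Proof.* (a) Give position $p$ the key $(-a_p,p)$, and order keys lexicographically. A row $p$ with letter $a$ forms arcs with the letters $a+2$ after it and the letters $a-2$ before it. These are the columns with keys between $(-a-2,p)$ and $(-a+2,p)$. Both endpoints increase with the key of the row.

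(b) This is the usual argument for skew Ferrers boards [S]. If $\pi\in I_w$, $i<j$ and $\pi(i)>\pi(j)$, then $l_i\le l_j\le\pi(j)<\pi(i)\le r_i\le r_j$. So $\pi^{ij}\in I_w$.

(c) Two arcs can be re-paired exactly when their four ends read $a,a,a+2,a+2$ or $a,a+2,a+2,a+4$. In each case one pairing is a reducible crossing and the other does not cross. Every reducible crossing arises this way. In both cases our numbering makes the crossing pairing the order-preserving one. ∎

*Remark.* This also proves Conjecture 6.20 of [GM]: deleting the rightmost smallest letter $a$ and the rightmost $a+2$ preserves conf-connectedness. By (b), $w$ is conf-connected exactly when $I_w$ contains every simple transposition. The deletion removes the last row and column, so it preserves this property.

## 3. Rings of matchings

From now on, regard a word as a linear order on a fixed set of *sites* $p$, each carrying a letter $a_p$. Let $O=\mathbb C[[x_p]]$, with maximal ideal $\mathfrak m$. Let $Z\subset O$ be the power series ring in the column variables, with maximal ideal $\mathfrak n$.

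Let $w_0$ be any weakly increasing ordering of the sites. Then $\operatorname{Conf}(w_0)$ consists of all perfect matchings whose paired letters differ by $2$. For such a matching $C$, put
$$\mathfrak p_C=(x_p-x_{p'}:\{p,p'\}\in C),\qquad K_C=\operatorname{Frac}(O/\mathfrak p_C).$$
Note that $O/\mathfrak p_C\cong Z$. Define
$$R_w=O\Big/\bigcap_{C\in\operatorname{Conf}(w)}\mathfrak p_C,\qquad R=R_{w_0},\qquad J_w=\bigcap_{C\in\operatorname{Conf}(w_0)\setminus\operatorname{Conf}(w)}\mathfrak p_CR.$$
In particular $J_{w_0}=R$. Also put $P_a(t)=\prod_{a_p=a}(t-x_p)$.

**Lemma 2.** *Assume $\operatorname{Conf}(w)\neq\varnothing$.*

*(a) $R_w$ is $Z$-free of rank $|\operatorname{Conf}(w)|$, and $R_w/\mathfrak nR_w\cong H^*(Y_w)$.*

*(b) $R$ is a complete intersection. If the letters lie in $\{0,2,4\}$, it is the quotient of $O$ by the coefficients of $P_0P_4-P_2$.*

*(c) $J_w\cong\operatorname{Hom}_Z(R_w,Z)$. Consequently $(J_w/\mathfrak mJ_w)^*\cong\operatorname{soc}H^*(Y_w)$.*

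*Proof.* For (a) and (b) we work with polynomial rings and then complete.

(a) This is the standard description of equivariant cohomology by an arrangement; compare [GoM]. Write $x_i$ for the row variables and $y_j$ for the column variables. The double Schubert polynomials $\mathfrak S_\sigma(x;y)$ form a $\mathbb C[y]$-basis of $\mathbb C[x]\otimes_{\mathbb C[x]^{S_n}}\mathbb C[y]$, which maps onto $R_w$.

Under the substitution $x_i=y_{\pi(i)}$, the polynomial $\mathfrak S_\sigma$ vanishes unless $\sigma\le\pi$, and is nonzero if $\sigma=\pi$. By Lemma 1(b), those with $\sigma\notin I_w$ vanish in $R_w$. The others are independent by triangularity. Setting $y=0$ gives
$$R_w/\mathfrak nR_w=H^*(\mathrm{Fl}_n)/\operatorname{span}\{\mathfrak S_\sigma:\sigma\notin I_w\}=H^*(Y_w).$$

(b) For odd $b$, let $m_b$ be the number of pairs with letters $b-1,b+1$ in a matching. It is determined by the letters. Let $Q_b$ be a monic polynomial of degree $m_b$ with indeterminate coefficients, and put
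$$\widetilde R=\mathbb C[x,Q]/(P_a=Q_{a-1}Q_{a+1}\text{ for all }a).$$
This presentation has $3n$ variables and $2n$ equations.

The ring $\mathbb C[x]$ is finite free over the ring of coefficients of the $P_a$, and étale where each $P_a$ has simple roots. So $\widetilde R$ is finite free and generically étale over $\mathbb C[Q]$. It is therefore reduced of dimension $n$, and a complete intersection.

Successive division by monic polynomials expresses each $Q_b$ in terms of $x$. A point $x$ lies in $\operatorname{Spec}\widetilde R$ exactly when its coordinates agree along some matching. Hence $\widetilde R=R$. For letters $0,2,4$ we have $Q_1=P_0$ and $Q_3=P_4$.

(c) By (b), $R$ is Gorenstein, so $R\cong\operatorname{Hom}_Z(R,Z)$ [BH, Theorem 3.3.7]. Since $R$ is reduced, $J_w$ is the annihilator of $\ker(R\to R_w)$. Thus $J_w=\operatorname{Hom}_R(R_w,R)\cong\operatorname{Hom}_Z(R_w,Z)$. By (a), $J_w/\mathfrak nJ_w$ is the linear dual of $H^*(Y_w)$, and the last assertion follows. ∎

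We will use the next lemma twice to recognize $J_w$. An *elementary triple* $(w,w',w'')$ arises from a word $w'$ with adjacent sites $p,p'$ carrying $a,a+2$ in that order. The word $w$ is obtained by exchanging them, and $w''$ by deleting them. Then
$$\operatorname{Conf}(w')=\operatorname{Conf}(w)\sqcup\{C\cup\{(p,p')\}:C\in\operatorname{Conf}(w'')\}.\tag{4}$$
For a module $A''$ over the ring $O''$ of $w''$, write $A''[[x]]=A''\otimes_{O''}O/(x_p-x_{p'})$.

Call an $O$-module *$w$-small* if it can be generated over $Z$ by $|\operatorname{Conf}(w)|$ elements and its support lies in $\operatorname{Spec}R_w$.

**Lemma 3.** *Given an elementary triple, let $A\to A'\to A''[[x]]\to0$ be an exact sequence of $O$-modules, where $A$ is $w$-small and $A''$ is $w''$-small. Then:*

*(a) $A'$ is $w'$-small.*

*(b) If $A'\cong J_{w'}$, then $A\cong J_w$.*

*Proof.* Part (a) follows from (4).

In (b), $A'$ has $Z$-rank $|\operatorname{Conf}(w')|$. By (4), the ranks of $A$ and $A''[[x]]$ must equal the stated numbers of generators. So both are $Z$-free, and $A\to A'$ is injective with free cokernel.

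Tensor with $\operatorname{Frac}Z$. Then $A'$ becomes $\bigoplus_{C\in\operatorname{Conf}(w')}K_C$, a sum of pairwise non-isomorphic simple modules. By support and rank, $A$ becomes $\bigoplus_{C\in\operatorname{Conf}(w)}K_C$. As $A'/A$ is torsion-free, $A$ is the intersection of this sum with $J_{w'}$. That intersection is $J_w$. ∎

## 4. Proof of Theorem A

We use three known facts.

* **(F1)** [GM, §§4.2–4.3] There is a $U$-homomorphism $\check R:V(z)\otimes V(z')\to V(z')\otimes V(z)$. It acts by $z-q^2z'$ on the three-dimensional $U_q\mathfrak{sl}_2$-summand, and by $z'-q^2z$ on the one-dimensional summand, the *singlet*. The singlet is $U$-invariant when $z'=q^2z$. These are Laurent polynomial identities, so they hold over any commutative $\mathbb C$-algebra.
* **(F2)** [GM, Lemma 5.16] A nonempty weakly decreasing word has $h=0$.
* **(F3)** [BC, Theorem 2], [GM, Prop. 8.7] A weakly increasing word has $h\le1$.

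Put $z_p=q^{a_p}(1+x_p)$. Let $W_w$ be the tensor product over $O$ of the $V(z_p)$, in the order $w$. Its $O$-dual $W_w^\vee$ is a right $U$-module. With $\varepsilon$ the counit, define
$$M_w=W_w^\vee/(W_w^\vee\cdot\ker\varepsilon).$$
For any $O$-algebra $L$, the space $\operatorname{Hom}_O(M_w,L)$ is the space of invariants in $W_w\otimes_OL$. In particular, $(M_w/\mathfrak mM_w)^*=H(w)$.

**Proposition 4.** $M_w\cong J_w$.

*Proof.* *Exchanging adjacent sites.* If their letters do not differ by $\pm2$, both scalars in (F1) are units. The exchange then changes neither $M_w$ nor $\operatorname{Conf}(w)$.

For an elementary triple, put $\delta=x_p-x_{p'}$ and consider $\check R:W_{w'}\to W_w$. Its first scalar is a unit, and its second is a unit times $\delta$. So restriction to the singlet modulo $\delta$ identifies the cokernel of its transpose with $W_{w''}^\vee[[x]]$. This restriction is $U$-linear, because the singlet is invariant modulo $\delta$. Taking coinvariants is right exact, so we obtain an exact sequence
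$$M_w\to M_{w'}\to M_{w''}[[x]]\to0.\tag{5}$$

*Every $M_w$ is $w$-small.* Induct on the length, and then on the number of pairs of sites whose letters appear in strictly increasing order. The empty word gives $\mathbb C$. A nonempty weakly decreasing word gives $0$, by (F2) and Nakayama's lemma. Any other word has an adjacent ascent. Exchange it, and use either the isomorphism above or (5) and Lemma 3(a).

In particular, the proposition holds if $\operatorname{Conf}(w_0)=\varnothing$. Assume otherwise.

*We have $M_{w_0}\cong R$.* By (F3), $M_{w_0}$ is cyclic. Fix $C\in\operatorname{Conf}(w_0)$. Over $K_C$, the map $\check R$ is invertible for sites in different arcs of $C$, since the ratio of their parameters is nonconstant. We may therefore reorder the factors so that the ends of each arc become adjacent and keep their order. The product of the singlets is then a nonzero invariant.

Thus $\operatorname{Hom}_O(M_{w_0},K_C)\ne0$, which gives $\operatorname{Ann}M_{w_0}\subset\mathfrak p_C$. So $M_{w_0}$ maps onto $R$. It is generated over $Z$ by $|\operatorname{Conf}(w_0)|=\operatorname{rank}_ZR$ elements, so this map is an isomorphism.

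*Conclusion.* Every word is obtained from a weakly increasing one by exchanging adjacent ascents. At each exchange apply either the isomorphism above or (5) and Lemma 3(b). ∎

Proposition 4 and Lemma 2(c) give $H(w)\cong\operatorname{soc}H^*(Y_w)$. The maximal ideal of $H^*(Y_w)$ is generated by the classes $x_1+\dots+x_s$, and Monk's rule [M] states that
$$(x_1+\dots+x_s)\,\mathfrak S_\sigma=\sum_{\substack{i\le s<j\\ \ell(\sigma^{ij})=\ell(\sigma)+1}}\mathfrak S_{\sigma^{ij}}.$$
Hence $\sum_{\sigma\in I_w} f(\sigma)\mathfrak S_\sigma$ lies in the socle exactly when (2) holds. This proves Theorem A. ∎

## 5. Proof of Theorem B

By Theorem A and Lemma 2(a), $h(w)$ is the Cohen–Macaulay type of $R_w$. The type is independent of the system of parameters [BH, Lemma 1.2.19], and $R_w$ is defined by $\operatorname{Conf}(w)$ alone. This proves part 1.

We have $\operatorname{Conf}(w)=\prod_i\operatorname{Conf}(w^{(i)})$, so the arrangement defining $R_w$ is a product. Thus $R_w/\mathfrak nR_w$ is the tensor product of the corresponding rings for the $w^{(i)}$. Its socle is the tensor product of their socles, which proves part 2.

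For part 3 we adapt the Carrell–Peterson averaging argument [C]. By Lemma 1, the degree of $\pi$ in $\Gamma(w)$ is
$$\deg\pi=\ell(\pi)+c(\pi).$$
Both $\sum\ell(\pi)$ and $\sum c(\pi)$ count the edges. So the averages of $\ell$ and of $c$ each equal half the average degree.

Let $G_\bullet$ be the standard flag. Consider the scheme of flags defined by the inclusions (compare [GR])
$$G_{l_{s+1}-1}\subset F_s\subset G_{r_s}\qquad(1\le s<n).$$
It is Borel-stable and its coordinate flags are those indexed by $I_w$. Its underlying variety is therefore $Y_w$.

At the coordinate flag $\pi$, the tangent space of $\mathrm{Fl}_n$ has a basis of directions with distinct torus weights. The direction indexed by $i<j$ moves $e_{\pi(i)}$ towards $e_{\pi(j)}$. It is tangent to our scheme exactly when $\pi(i)\ge l_{s+1}$ and $\pi(j)\le r_s$ for all $i\le s<j$. This says $\pi(i)\ge l_j$ and $\pi(j)\le r_i$, that is, $\pi^{ij}\in I_w$. So the tangent dimension at $\pi$ is $\deg\pi$.

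Every nonempty closed Borel-stable set contains $G_\bullet$. By semicontinuity, the tangent dimension is therefore largest at $G_\bullet$, where it equals $\deg(\mathrm{id})$.

*(i)⇒(ii).* Each maximal element of $I_w$ gives a socle element, so there is only one, say $\sigma$. A graded Artinian algebra with one-dimensional socle has a symmetric Hilbert function. The average length is thus $\ell(\sigma)/2$, and the average degree is $\ell(\sigma)$. Every degree is at least $\dim X_\sigma=\ell(\sigma)$, so $\Gamma(w)$ is regular.

*(ii)⇒(iii).* Let $m$ be the common degree. A maximal $\sigma$ has $c(\sigma)=0$, so every component has dimension $m$. All tangent spaces have dimension at most $m$, so the scheme is smooth. All components contain $G_\bullet$, so there is only one.

*(iii)⇒(i)* follows from Poincaré duality.

*(i)–(iii)⇒(iv).* We have $Y_w=X_\sigma$ and $c(\pi)=\ell(\sigma)-\ell(\pi)$. By symmetry, $p_w=\sum_{\pi\le\sigma}x^{\ell(\pi)}$. For smooth $X_\sigma$ this is a product of polynomials $1+x+\dots+x^m$ [LS, G].

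*(iv)⇒(ii).* Since $c(\pi)\le\deg\pi\le\deg(\mathrm{id})=c(\mathrm{id})$, the polynomial $p_w$ has degree $\deg(\mathrm{id})$. It is palindromic, so the average of $c$ is $\deg(\mathrm{id})/2$. The average degree therefore equals the maximal degree. ∎

## 6. Proof of Theorem C

In this section, all words have $n$ letters $2$ and $n$ letters from $\{0,4\}$, for some $n$, with every $0$ before every $4$. We construct a second model of $J_w$.

### Step 1: the model

For $0\le p\le2n$, put
$$\rho_p(t)=\prod_{j\le p,\ a_j\ne2}(t-x_j)\Big/\prod_{j\le p,\ a_j=2}(t-x_j),\qquad E_w=\Big(\sum_pO[t]\rho_p\Big)\Big/O[t].$$
In $E_w$ we have
$$\rho_0=0,\qquad \rho_p=(t-x_p)\rho_{p-1}\ \ (a_p\ne2),\qquad (t-x_p)\rho_p=\rho_{p-1}\ \ (a_p=2).\tag{6}$$
By induction on $m$, these relations imply that the $O$-span of $\{\rho_p:p\le m,\ a_p=2\}$ is $t$-stable and contains $\rho_0,\dots,\rho_m$. The $\rho_p$ with $a_p=2$ are independent, since each has a new pole. So they form an $O$-basis of $E_w$, and (6) is a presentation over $O[t]$.

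For $r\ge1$, let $\varphi_r:E_w\to O$ take the coefficient of $t^{-r}$ in the expansion at infinity. Define $N_w$ as the quotient of $R\otimes_O\bigwedge_O^\kappa E_w$ by the images of:

* **(N1)** $D_r-\sum_{a_p=4}x_p^r$, for $r\ge1$, where $D_r$ is the derivation induced by $t^r$;
* **(N2)** exterior multiplication by $t^r\rho_{2n}$, for $r\ge0$, from degree $\kappa-1$;
* **(N3)** contraction with $\varphi_r$, for $r\ge1$, from degree $\kappa+1$.

### Step 2: reduction modulo $\mathfrak m$

We claim that
$$N_w/\mathfrak mN_w\cong\textstyle\bigwedge^kT\big/\sum_{r\ge1}D_r\bigwedge^kT.\tag{7}$$

Let $\eta(p)$ be the height of the path at the vertex $p\in\mathbb Z/2n$. Let $\widehat E$ be the graded $\mathbb C[t]$-module with generators $\rho_p$ of degree $\eta(p)$. Its relations say that, of two adjacent generators, the higher is $t$ times the lower.

The map $\lambda:\rho_p\mapsto t^{\eta(p)}$ sends $\widehat E$ onto $t^{-d}\mathbb C[t]$. Hence $\widehat E\cong\mathbb C[t]\oplus\ker\lambda$. We first show that $\ker\lambda\cong T$.

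The degree $m$ part of $\widehat E$ has a basis indexed by the connected components of $\{p:\eta(p)\le m\}$ on the cycle. The submodule $t\widehat E$ is spanned by the components containing a vertex of height less than $m$. These are exactly the components with more than one vertex. The remaining components are the valley bottoms of height $m$. Thus $\dim\widehat E/t\widehat E=g_1$.

Components with more than one vertex correspond bijectively to the components for the path with its valleys deleted, compatibly as $m$ increases. So $t\widehat E$ is the module attached to that shorter path. Iterating, $\dim t^{j-1}\widehat E/t^j\widehat E=g_j$, and this dimension is $1$ after the last round. Hence $\ker\lambda\cong T$.

Modulo $\mathfrak m$, the relations (N2) turn $\bigwedge^\kappa E_w$ into $\bigwedge^\kappa\overline E$, where $\overline E=\widehat E/\mathbb C[t]\rho_0$. There is an exact sequence
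$$0\to T\to\overline E\to t^{-d}\mathbb C[t]/\mathbb C[t]\to0,$$
and the $\varphi_r$ span the dual of its last term.

Extend a basis of $T$ by $f_1,\dots,f_d$ to a basis of $\overline E$. The images in (N3) span exactly the exterior monomials that omit some $f_i$. The quotient by them is $\bigwedge^{k}T\otimes\bigwedge^d(\overline E/T)$. Each $D_r$ acts by zero on the second factor, since $t$ is nilpotent. Imposing (N1) gives (7).

### Step 3: exact sequences

We claim that every elementary triple has an exact sequence
$$N_w\to N_{w'}\to N_{w''}[[x]]\to0.\tag{8}$$

Let $i$ be the exchanged site with letter $2$, and let $j$ be the other one. Put $\delta=x_i-x_j$. Let $\rho$ be the function $\rho_p$ just before the pair, and put $e=\rho/(t-x_i)$. Write $E^-$ for the module in which $i$ comes first, and $E^+$ for the one in which $j$ comes first.

Their bases differ in one element. It is $e$ for $E^-$, and $\rho\,(t-x_j)/(t-x_i)=\rho+\delta e$ for $E^+$. The span $B$ of the other basis elements contains $\rho$. Hence
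$$E^-=B\oplus Oe,\qquad E^+=B\oplus O\delta e.$$

In $E^+/\delta E^-=B/\delta B$, the functions just before and just after the pair agree. The presentation (6) therefore gives a map $E_{w''}[[x]]\to E^+/\delta E^-$. It takes a basis to a basis, so it is an isomorphism. It respects $t$, the last generator, and every $\varphi_r$.

Also $R/\delta R=R''[[x]]$, where $R''$ is the ring $R$ for the sites of $w''$. This follows by cancelling the monic factor $t-x_i$ in Lemma 2(b).

*Case $a_j=0$.* Here $E_w=E^-$ and $E_{w'}=E^+$. Multiplication by $\delta$ maps $\bigwedge^mE^-$ to $\bigwedge^mE^+$, with cokernel $\bigwedge^m(E^+/\delta E^-)$. It commutes with the operators (N1)–(N3). On the cokernels they induce the corresponding operators for $w''$.

*Case $a_j=4$.* Here $E_w=E^+$ and $E_{w'}=E^-$. The inclusion $\bigwedge^mE^+\subset\bigwedge^mE^-$ commutes with (N1)–(N3). The map $\xi\mapsto e\wedge\xi$ identifies its cokernel with $\bigwedge^{m-1}(E^+/\delta E^-)$.

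Since $te\equiv x_ie\pmod{E^+}$, the operator $D_r$ induces $x_i^r+D_r$ on this cokernel. There $x_i=x_j$, so (N1) induces (N1) for $w''$. The operators (N2) and (N3) induce those for $w''$, up to sign.

In both cases, tensoring with $R$ and taking quotients gives (8).

### Step 4: the extreme words

*Words with no adjacent pair $02$ or $24$.* Such a word has the form $2^a0^b4^\kappa2^{a'}$. We show that $N_w$ is $w$-small. This is clear for the empty word. Otherwise $T=0$ and $d=a$. If $a\ne\kappa$, then $N_w=0$ by (7) and Nakayama's lemma.

If $a=\kappa$, Step 2 shows that $\xi=\rho_1\wedge\dots\wedge\rho_a$ generates $N_w$. By (6), $D_r\xi=(x_1^r+\dots+x_a^r)\xi$. Write $P_2=P'P''$ according to the two blocks of $2$'s. Then (N1) and Newton's identities give $P'=P_4$ on $N_w$, and hence $P''=P_0$.

So $N_w$ is a quotient of $O/(P'=P_4,\ P''=P_0)$. This ring is supported on $\operatorname{Spec}R_w$ and is generated over $Z$ by $\kappa!\,b!=|\operatorname{Conf}(w)|$ elements.

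By (8), Lemma 3(a) and induction, every $N_w$ is now $w$-small.

*The increasing word $w_0=0^b2^n4^\kappa$.* Here $T=0$ and $k=0$, so $N_{w_0}$ is cyclic over $R$. The module $E_{w_0}$ is $O[t]/(P_2)$, generated by $P_0/P_2$. Send this generator to $1$ to obtain a surjection
$$R\otimes E_{w_0}\to R[t]/(P_4).$$
It kills $\rho_{2n}$. Each $\varphi_r$ factors through it, since $P_0/P_2=1/P_4$ over $R$. The target is free of rank $\kappa$, and $t^r$ has trace $\sum_{a_p=4}x_p^r$ on it.

Its $\kappa$-th exterior power therefore kills (N1)–(N3), and gives a surjection $N_{w_0}\to R$. As $N_{w_0}$ is cyclic, this is an isomorphism.

### Step 5: conclusion

Every word under consideration is obtained from an increasing one by exchanges $02\to20$ and $24\to42$. Lemma 3(b) and Proposition 4 give
$$N_w\cong J_w\cong M_w.\tag{9}$$
Dualize (7), and use $T^*\cong T$ as $\mathbb C[t]$-modules. This proves the first assertion of Theorem C.

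For (3), the path consists of $a+b+1$ repetitions of $r$ up steps followed by $r$ down steps. So $k=ar$ and $T=\mathbb C^r\otimes\mathbb C^{a+b}$, with $t$ a regular nilpotent on $\mathbb C^r$. Its positive powers span its centralizer in $\mathfrak{sl}_r$.

By Kostant's theorem [K], in a finite-dimensional module with weights in the root lattice, the invariants of this centralizer have the dimension of the zero weight space. For $\bigwedge^{ar}T$, that weight space is $(\bigwedge^a\mathbb C^{a+b})^{\otimes r}$. ∎

## 7. Proof of Theorem D

For this word, $d=0$, $k=\kappa=4$, and $T=\overline E$ has Jordan type $(4,2,2)$. By (7) and (9), $H(w)$ is identified with the common kernel of the $D_r$ on $\bigwedge^4T^*$.

*Every limit is decomposable.* Fix $C\in\operatorname{Conf}(w)$. The generic invariant line depends rationally on the parameters. A limit is a point in the closure of the graph of this rational map, so it is reached along a formal curve. We may choose the curve so that, at its generic point, different arcs have different $x$-coordinates.

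We obtain a local homomorphism $O\to\mathbb C[[s]]$ and a surjective functional $\Phi:N_w\otimes_O\mathbb C[[s]]\to\mathbb C[[s]]$. Its reduction modulo $s$ spans the limit line.

Put $L=\mathbb C((s))$. The kernel of $O\to L$ contains $\mathfrak p_C$ and no other $\mathfrak p_{C'}$. Hence $N_w\otimes L\cong J_w\otimes L$ is one-dimensional.

Over $L$, the function $\rho_p$ has a simple pole for each $2$–$4$ arc passing over the gap after position $p$, and no other poles. The residues at the four coordinates $x_j$ with $a_j=4$ are nonzero functionals on $E_w\otimes L$. They are eigenvectors for $t$ with distinct eigenvalues, so they are independent. They kill every $t^r\rho_{2n}=t^r$, and $\varphi_r=\sum_jx_j^{r-1}\operatorname{Res}_{x_j}$.

Their exterior product therefore kills (N1)–(N3), and so is proportional to $\Phi$. Thus $\Phi$ satisfies the Plücker relations, as does its reduction modulo $s$. That reduction is killed by $D_1$, so it is the Plücker vector of a $t$-stable four-dimensional subspace of $T^*$.

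*Such vectors do not span.* This phenomenon for type $(4,2,2)$ was found by Hahn, Nebe, Stanojkovski and Sturmfels [HNSS, Theorem 7]. Here is a direct verification.

Choose a Jordan basis $\alpha_0,\dots,\alpha_3,\beta_0,\beta_1,\gamma_0,\gamma_1$ of $T^*$, with $t$ raising indices. Omitting wedge signs, put
$$\theta=(\alpha_0\alpha_3+\alpha_1\alpha_2)\beta_1\gamma_1-\alpha_1\alpha_3(\beta_1\gamma_0+\beta_0\gamma_1)+\alpha_2\alpha_3\beta_0\gamma_0.$$
Direct substitution gives $D_1\theta=D_2\theta=D_3\theta=0$, and $t^4=0$. So $\theta\in H(w)$. Its coefficient at $\alpha_0\alpha_3\beta_1\gamma_1$ is $1$.

Suppose that this Plücker coordinate were nonzero for a $t$-stable subspace. The subspace would project isomorphically onto those four coordinates, so it would contain a vector with nonzero $\alpha_0$-coefficient. Applying $t^3$ and $t^2$ shows that it would contain $\alpha_3$ and $\alpha_2$. But $\alpha_2$ lies in the kernel of the projection, a contradiction.

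This coordinate therefore vanishes on every limit, but not on $\theta$. ∎
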